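\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Avoiding forbidden sums in group-labelled matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a matroid whose elements are labelled by an abelian group, we look for a basis whose label sum lies outside a finite set $F$.
We show that if such a basis exists, then one can be reached from any basis by exchanging at most $|F|$ elements.
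This bound is sharp, and it proves the Proximity Conjecture of H\"orsch, Imolay, Mizutani, Oki and Schwarcz.
We also prove it in the presence of costs.
For $k$ labellings with one forbidden sum each, we give a bound which depends only on $k$, and the optimal bound $2^k-1$ for matroids representable in characteristic zero.
For the latter class, which contains all graphic matroids, we further prove the conjecture of Schrijver and Seymour on the number of distinct label sums of bases.
\end{abstract}

\section{Introduction}

Suppose that the edges of a connected graph carry labels from an abelian group.
Which elements of the group arise as the sum of the labels of a spanning tree?
F\"uredi and Kleitman~\cite{FK} proved that $0$ always does when the graph is $K_n$ and the group is $\ZZ_{n-1}$, and Schrijver and Seymour~\cite{SS} studied the question for bases of arbitrary matroids.
More recently the subject has been taken up in combinatorial optimisation, where it models parity and congruence constraints.
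There the main issue is how far one must move from a given basis in order to satisfy the constraint.

Let $M$ be a matroid on a finite set $E$, let $\Gamma$ be an abelian group, and let $\psi:E\to\Gamma$ be a labelling.
The \emph{label} of a set $X\subseteq E$ is $\psi(X)=\sum_{e\in X}\psi(e)$.
For $F\subseteq\Gamma$, a basis $B$ is \emph{$F$-avoiding} if $\psi(B)\notin F$.
H\"orsch, Imolay, Mizutani, Oki and Schwarcz made the following conjecture.

\begin{conjecture}[Proximity Conjecture~\cite{HIMOS}]
\label{conj:prox}
Let $F\subseteq\Gamma$ be finite and suppose that $M$ has an $F$-avoiding basis.
Then for every basis $A$ there is an $F$-avoiding basis $B$ with $|A\setminus B|\le|F|$.
\end{conjecture}

The bound cannot be lowered.
Take a direct sum of $r$ parallel pairs, label the two elements of each pair by $0$ and $1$ in $\ZZ$, let $A$ consist of the elements labelled $0$, and let $F=\{0,\dots,r-1\}$.

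The case in which $\Gamma$ is finite and only one label is allowed was studied earlier by Liu and Xu~\cite{LX}.
They proved it for cyclic groups whose order is a prime power or a product of two primes, and for all groups under the assumption of Conjecture~\ref{conj:SS} below.
Conjecture~\ref{conj:prox} is also known for some other special groups and for strongly base orderable matroids~\cite{HIMOS}.
The strongest progress of which we are aware is due to Garamv\"olgyi, Mizutani, Oki, Schwarcz and Yamaguchi~\cite{GMOSY}, who proved it for sparse paving matroids and for $|F|\le4$.
We settle it in general.

\begin{theorem}
\label{thm:prox}
Conjecture~\ref{conj:prox} holds for every matroid and every abelian group.
\end{theorem}

This is the case $c\equiv0$ of the next theorem, in which the elements also have costs.
Versions with costs were considered in both~\cite{LX} and~\cite{HIMOS}, and obtained there in special cases.

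\begin{theorem}
\label{thm:cost}
Let $c:E\to\mathbb R$ be a cost function and let $A$ be a basis of minimum cost.
Let $F\subseteq\Gamma$ be finite and suppose that $M$ has an $F$-avoiding basis.
Then among the $F$-avoiding bases of minimum cost there is one, $B$, with $|A\setminus B|\le|F|$.
\end{theorem}

Combined with the enumeration used by Liu and Xu, this gives an algorithm for every finite group.

\begin{corollary}
\label{cor:alg}
Let $\Gamma$ have order $q$ and let $\gamma\in\Gamma$.
One can find a cheapest basis with label $\gamma$, or decide that none exists, by one run of the greedy algorithm and at most $16^q$ weighted matroid intersection computations.
\end{corollary}

Our proof resembles the interpolation argument of Hollom, Mond and Portier~\cite{HMP} for colour-balanced embeddings of forests.
They pass between two partial embeddings by moving one vertex at a time, and locate the step at which the sign of the colour sum changes.
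The partial embeddings are chosen so that their signs do not depend on how the remaining vertices are placed.
A group has no signs, so we follow a different quantity.
We add the elements of a basis $B$ one at a time, and for each element $a$ of another basis we locate the step at which $a$ becomes spanned, with the help of earlier elements of the same label.
The element of $B$ added at that step can be exchanged for one with the label of $a$, whichever later elements of $B$ have already been replaced.
The effects of these exchanges on the label can therefore be combined freely, and a classical sumset inequality finishes the proof.

We next consider labellings $\psi_j:E\to\Gamma_j$ and forbidden elements $f_j\in\Gamma_j$, for $j\in[k]$.
Call a basis $B$ \emph{admissible} if $\psi_j(B)\ne f_j$ for all $j$.
Garamv\"olgyi et al.~\cite{GMOSY} raised the problem of bounding the distance to an admissible basis in terms of $k$ alone.
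They did so for $k=2$ and for several classes of matroids, including sparse paving matroids and those representable over a fixed finite field.
We give such a bound for all matroids.

\begin{theorem}
\label{thm:multi}
Let $k\ge1$ and suppose that $M$ has an admissible basis.
Then for every basis $A$ there is an admissible basis $B$ with
\[
|A\setminus B|\le k!\,(k4^k)^{k+1}.
\]
If $M$ is representable over a field of characteristic zero, then one can take $|A\setminus B|\le2^k-1$.
\end{theorem}

The second bound matches the lower bound from~\cite{GMOSY}.
To see this, take $2^k-1$ parallel pairs, label each pair by $0$ and $1$ in every group $\Gamma_j=\ZZ_{2^j}$, and put $f_j=2^{j-1}$.
The only admissible basis consists of the elements labelled $0$.

Our last result concerns the set $W$ of labels of all bases of $M$.
Its \emph{stabiliser} is the subgroup $\{h\in\Gamma:h+W=W\}$.
The following conjecture from 1990 would extend Kneser's addition theorem to matroids.

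\begin{conjecture}[Schrijver and Seymour~\cite{SS}]
\label{conj:SS}
If $M$ has rank $r$ and $H$ is the stabiliser of $W$, then
\[
|W|\ge|H|\Bigl(1-r+\sum_{Q\in\Gamma/H}\rk\bigl(\psi^{-1}(Q)\bigr)\Bigr).
\]
\end{conjecture}

Schrijver and Seymour proved this for groups of prime order.
DeVos, Goddyn and Mohar~\cite{DGM} proved it for cyclic groups whose order is a prime power or a product of two primes, and for parallel extensions of uniform matroids.
We do not settle the full conjecture, but we prove it for a large class of matroids and all groups.

\begin{theorem}
\label{thm:count}
Let $M$ have rank $r$. The inequality
\begin{equation}
\label{eq:count}
|W|\ge1-r+\sum_{g\in\Gamma}\rk\bigl(\psi^{-1}(g)\bigr)
\end{equation}
holds if either
\begin{enumerate}
\item some element of $W$ is the label of exactly one basis, or
\item $M$ is representable over a field of characteristic zero and $W$ has trivial stabiliser.
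\end{enumerate}
Consequently, Conjecture~\ref{conj:SS} holds for all matroids representable over a field of characteristic zero, and in particular for spanning trees of graphs.
\end{theorem}

Part~(i) comes from our interpolation argument, whereas our results on representable matroids use linear algebra.

There is related work in which the group is replaced by a lattice.
Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{ERW} proved proximity results for bases with a prescribed sum of bounded integer vectors.
Hogan, Scott and Tsarev~\cite{HST} used matroids to find colour-balanced spanning trees in complete graphs.

\subsection{Notation and terminology}

We write $\rk$ and $\cl$ for the rank function and the closure operator of $M$, and put $E_g=\psi^{-1}(g)$.
For $X\subseteq E$ and $e\in E$ we abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$.
The cost of $X$ is $c(X)=\sum_{e\in X}c(e)$.

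We use three standard facts about matroids.
If $a\in\cl(X+b)\setminus\cl(X)$, then $b\in\cl(X+a)\setminus\cl(X)$; this is the \emph{exchange axiom}.
If $C$ is a basis, $b\in C$ and $u\notin\cl(C-b)$, then $C-b+u$ is a basis.
Finally, if $C$ is a basis and $\emptyset\ne U\subseteq C$, then
\begin{equation}
\label{eq:meet}
\bigcap_{u\in U}\cl(C-u)=\cl(C\setminus U).
\end{equation}
A matroid representable over some field of characteristic zero is representable over $\CC$, since the entries of a representing matrix generate a field which embeds in $\CC$.

\section{Preliminaries}

We begin with the interpolation lemma.
Fix a basis $B=\{b_1,\dots,b_r\}$ and write $B_i=\{b_1,\dots,b_i\}$, with $B_0=\emptyset$.
Let $A\subseteq E\setminus B$ be a linearly ordered set such that $A\cap E_g$ is independent for every $g\in\Gamma$.
For $a\in A$, let $P_a$ be the set of elements of $A$ which precede $a$ and have the same label as $a$.
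The \emph{critical index} of $a$ is
\[
i(a)=\min\{i:a\in\cl(P_a\cup B_i)\}.
\]
Since $P_a+a$ is independent and $B$ is spanning, we have $1\le i(a)\le r$.
We call a set $S\subseteq A$ \emph{scattered} if its elements have distinct critical indices.

\begin{lemma}
\label{lem:interp}
In this setting the following hold.
\begin{enumerate}
\item Distinct elements of $A$ with the same label have distinct critical indices.
\item For every scattered set $S$ there is a basis $C_S$ which is obtained from $B$ by replacing $b_{i(a)}$ with an element of $P_a+a$, for each $a\in S$.
In particular,
\begin{equation}
\label{eq:label}
\psi(C_S)=\psi(B)+\sum_{a\in S}\bigl(\psi(a)-\psi(b_{i(a)})\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in A$ and $i=i(a)$.
Then $a$ lies in $\cl(P_a\cup B_i)$ but not in $\cl(P_a\cup B_{i-1})$, so the exchange axiom gives
\begin{equation}
\label{eq:critical}
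b_i\in\cl\bigl((P_a+a)\cup B_{i-1}\bigr)
\qquad\text{and}\qquad
b_i\notin\cl(P_a\cup B_{i-1}).
\end{equation}
Suppose that $a'\in P_a$ also has critical index $i$.
As $P_{a'}+a'\subseteq P_a$, the first relation for $a'$ contradicts the second relation for $a$.
This proves~(i).

For~(ii), we first show that \emph{every} basis $C$ containing $B_i$ allows $b_i$ to be replaced with an element of $P_a+a$.
The flat $\cl(C-b_i)$ contains $B_{i-1}$ but not $b_i$.
By~\eqref{eq:critical}, it therefore misses some $u\in P_a+a$.
Hence $C-b_i+u$ is a basis, and it still contains $B_{i-1}$.

Now start from $B$ and treat the elements of $S$ in decreasing order of critical index.
When $a$ is reached, only elements $b_j$ with $j>i(a)$ have been removed.
The current basis thus contains $B_{i(a)}$, and the required replacement can be made.
\end{proof}

When all of $A$ has one label, or $r=1$, the lemma is easy to see directly.
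Its general form can be viewed as an iteration of a step in the proof of Schrijver and Seymour~\cite{SS} for groups of prime order, where one contracts an element and records the labels whose classes span it.

We combine the lemma with the following theorem.

\begin{theorem}[Scherk~\cite{Scherk}, Kemperman~\cite{Kemperman}]
\label{thm:KS}
Let $X$ and $Y$ be finite subsets of an abelian group, both containing $0$.
If $x+y=0$ with $x\in X$ and $y\in Y$ only when $x=y=0$, then $|X+Y|\ge|X|+|Y|-1$.
\end{theorem}

\begin{lemma}
\label{lem:many}
In the setting of Lemma~\ref{lem:interp}, suppose that $\psi(C_S)\ne\psi(B)$ for every non-empty scattered set $S$.
Then the bases $C_S$ with $S\neq\emptyset$ have at least $|A|$ distinct labels.
\end{lemma}

\begin{proof}
For $i\in[r]$ let
\[
D_i=\{0\}\cup\{\psi(a)-\psi(b_i):a\in A,\ i(a)=i\}.
\]
The hypothesis for $S=\{a\}$ shows that $\psi(a)\ne\psi(b_{i(a)})$.
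Together with Lemma~\ref{lem:interp}(i), this gives $\sum_i(|D_i|-1)=|A|$.

Any choice of elements $d_i\in D_i$, not all zero, corresponds to a non-empty scattered set $S$.
By~\eqref{eq:label} we then have $d_1+\dots+d_r=\psi(C_S)-\psi(B)\ne0$.
Thus Theorem~\ref{thm:KS} applies to $D_1+\dots+D_{j-1}$ and $D_j$ for each $2\le j\le r$, and
\[
|D_1+\dots+D_r|\ge1+\sum_{i=1}^r(|D_i|-1)=|A|+1.
\]
Every non-zero element of this sumset equals $\psi(C_S)-\psi(B)$ for some non-empty $S$.
\end{proof}

Finally, we record a standard reduction.
Given bases $A$ and $B$, let $M_{A,B}$ be obtained from $M$ by deleting $E\setminus(A\cup B)$ and contracting $A\cap B$.
Its ground set is the disjoint union of its two bases $A\setminus B$ and $B\setminus A$.
Its bases correspond to the bases $C$ of $M$ with $A\cap B\subseteq C\subseteq A\cup B$, and this correspondence shifts all labels, and all costs, by a constant.
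Every such $C$ other than $B$ satisfies $|A\setminus C|<|A\setminus B|$.
Whenever we pass to a minor, we shift the forbidden labels accordingly.

\section{Avoiding a set of labels}

To prove Theorem~\ref{thm:cost}, we order both bases by cost.
This will ensure that none of the exchanges in Lemma~\ref{lem:interp} increases the cost.

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Among the $F$-avoiding bases of minimum cost, choose $B$ so that $r=|A\setminus B|$ is as small as possible.
Passing to $M_{A,B}$, we may assume that $E$ is the disjoint union of $A$ and $B$.
Then $M$ has rank $r$, the basis $A$ still has minimum cost, and by the choice of $B$,
\begin{equation}
\label{eq:minimal}
\psi(C)\in F\quad\text{for every basis }C\ne B\text{ with }c(C)\le c(B).
\end{equation}
We may assume that $r\ge1$.
Order $A$ by non-decreasing cost, and enumerate $B$ so that $c(b_1)\le\dots\le c(b_r)$.
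As $A$ is independent, Lemma~\ref{lem:interp} applies.

\begin{claim}
\label{claim:cost}
We have $c(a)\le c(b_{i(a)})$ for every $a\in A$.
\end{claim}

\begin{proof}
Suppose not, so that every $b\in B_{i(a)}$ is strictly cheaper than $a$.
Each such $b$ lies in $\cl(A-a)$, since otherwise $A-a+b$ would be a basis cheaper than $A$.
We also have $P_a\subseteq A-a$.
Hence $a\in\cl(P_a\cup B_{i(a)})\subseteq\cl(A-a)$, which contradicts the independence of $A$.
\end{proof}

Every element of $P_a+a$ costs at most $c(a)$.
By Claim~\ref{claim:cost}, we therefore have $c(C_S)\le c(B)$ for every scattered set $S$.
If $S\ne\emptyset$ then $C_S\ne B$, so $\psi(C_S)\in F$ by~\eqref{eq:minimal}.
In particular $\psi(C_S)\ne\psi(B)$.
Lemma~\ref{lem:many} now shows that $F$ has at least $|A|=r$ elements.
\end{proof}

Taking $c\equiv0$ gives Theorem~\ref{thm:prox}.

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
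Find a cheapest basis $A$ greedily.
Call $(|C\cap E_g|)_{g\in\Gamma}$ the \emph{signature} of a basis $C$, and note that it determines $\psi(C)$.
Suppose that some basis has label $\gamma$.
By Theorem~\ref{thm:cost} with $F=\Gamma\setminus\{\gamma\}$, a cheapest such basis $B$ can be chosen with $|A\setminus B|\le q-1$.
Its signature is obtained from that of $A$ by adding one non-negative integer vector of sum at most $q-1$ and subtracting another.
This leaves at most $\binom{2q-1}{q}^2\le16^q$ candidates.
A cheapest basis with a given signature is a cheapest common basis of $M$ and a partition matroid, and so is found by weighted matroid intersection.
We try all candidates with label $\gamma$ and keep the best result.
\end{proof}

\section{Avoiding labels in several groups}

We first treat representable matroids.
Encoding the constraints by a product of characters is a familiar device from the study of covering systems; see for example~\cite{BBMST}.

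\begin{lemma}
\label{lem:linear}
Let $M$ be representable over $\CC$ and of rank $r\ge2^k$, and suppose that $E$ is the disjoint union of two bases $A$ and $B$.
If $B$ is admissible, then so is some other basis.
\end{lemma}

\begin{proof}
Characters separate the elements of an abelian group, so for each $j$ we may choose a homomorphism $\chi_j:\Gamma_j\to\CC^*$ with $\chi_j(\psi_j(B))\ne\chi_j(f_j)$.
For $C\subseteq E$ put
\[
\Phi(C)=\prod_{j=1}^k\bigl(\chi_j(\psi_j(C))-\chi_j(f_j)\bigr).
\]
Then $\Phi(B)\ne0$, and any basis $C$ with $\Phi(C)\ne0$ is admissible.
Let $m=2^k$.
Expanding the product gives constants $\lambda_l\in\CC$ and functions $x_l:E\to\CC^*$ such that
\[
\Phi(C)=\sum_{l=1}^m\lambda_l\prod_{e\in C}x_l(e).
\]

Let $Z$ be an $r\times E$ matrix representing $M$, and let $X_l$ be the diagonal matrix with entries $x_l(e)$.
The columns of $ZX_l$ indexed by $A$ span $\CC^r$.
Hence, for each $l\le m$, there is a vector $y_l\in\CC^E$ with $ZX_ly_l=0$ whose restriction to $B$ is the $l$th unit vector.
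For $m<l\le r$, let $y_l$ be any vector whose restriction to $B$ is the $l$th unit vector.
Let $Y$ be the $E\times r$ matrix with columns $y_1,\dots,y_r$.

For each $l\le m$, the $l$th column of $ZX_lY$ is zero.
By the Cauchy--Binet formula,
\[
0=\sum_{l=1}^m\lambda_l\det(ZX_lY)=\sum_{C\subseteq E,\ |C|=r}\Phi(C)\det(Z_C)\det(Y_C),
\]
where $Z_C$ and $Y_C$ are the square submatrices indexed by $C$.
The term with $C=B$ is non-zero, so some other term is non-zero too.
The corresponding set $C$ is an admissible basis.
\end{proof}

\begin{corollary}
\label{cor:cube}
Let $m=2^k$ and $d_1,\dots,d_m,g\in\Gamma_1\times\dots\times\Gamma_k$, where every coordinate of $g$ is non-zero.
Then there is a non-empty set $I\subseteq[m]$ such that $\sum_{p\in I}d_p$ differs from $g$ in every coordinate.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:linear} to a direct sum of $m$ parallel pairs $\{a_p,b_p\}$, where $a_p$ has label $d_p$, the element $b_p$ has label $0$, and the forbidden elements are the coordinates of $g$.
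\end{proof}

For a general matroid we again look for exchanges which can be combined freely.
We use the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}: any family of more than $k!(s-1)^k$ sets of size $k$ has $s$ members whose pairwise intersections are all equal.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Choose an admissible basis $B$ minimising $r=|A\setminus B|$.
Passing to $M_{A,B}$, we may assume that $E$ is the disjoint union of $A$ and $B$, and that $B$ is the only admissible basis.
Representability is inherited by minors, so the second assertion follows from Lemma~\ref{lem:linear}.

For the first assertion, put $m=2^k$ and $s=km^2$, and suppose that $r>k!\,s^{k+1}$.
Associate with each $a\in A$ the set $\{(j,\psi_j(a)):j\in[k]\}$.
Either one of these sets occurs $s$ times, or there are more than $k!\,s^k$ distinct sets and the sunflower lemma applies.
In both cases there is a set $A'\subseteq A$ of size $s$ on which each $\psi_j$ is either constant or injective.
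Extend $A'$ to a basis by adding a set $B'\subseteq B$, then contract $B'$ and delete $A\setminus A'$.
After renaming, $A$ and $B$ are disjoint bases of size $s$, and $B$ is still the only admissible basis.
Moreover, there is a set $J\subseteq[k]$ such that $\psi_j$ takes a constant value $\alpha_j$ on $A$ for $j\in J$, and is injective on $A$ for $j\notin J$.

For $b\in B$ let $N(b)=A\setminus\cl(B-b)$.
For non-empty $S\subseteq B$, equation~\eqref{eq:meet} gives
\[
N(S):=\bigcup_{b\in S}N(b)=A\setminus\cl(B\setminus S).
\]
We can extend $B\setminus S$ to a basis using $|S|$ elements of $A$, and all of these lie in $N(S)$.
So by Hall's theorem there is a bijection $\sigma:B\to A$ with $\sigma(b)\in N(b)$ for all $b$.

\begin{claim}
\label{claim:small}
All but at most $m-1$ elements $b\in B$ satisfy $|N(b)|\le km$.
\end{claim}

\begin{proof}
Call a non-empty set $S\subseteq B$ \emph{safe} if
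\[
\psi_j(B)+\sum_{b\in S}\bigl(\alpha_j-\psi_j(b)\bigr)\ne f_j\qquad\text{for all }j\in J.
\]
Every set of $m$ elements of $B$ has a safe subset.
This is Corollary~\ref{cor:cube} with $g=(f_j-\psi_j(B))_{j\in[k]}$, applied to vectors whose coordinates are $\alpha_j-\psi_j(b)$ for $j\in J$ and $0$ otherwise.
Thus all but at most $m-1$ elements of $B$ lie in a safe set of size at most $m$.
It remains to show that $|N(S)|\le k|S|$ for every safe set $S$.

Choose $U\subseteq A$ such that $C=(B\setminus S)\cup U$ is a basis, and let $u\in U$.
For each $a\in A\setminus\cl(C-u)$, the set $C-u+a$ is a basis different from $B$, and so is not admissible.
It satisfies the constraints indexed by $J$, because $S$ is safe.
Hence $\psi_j(a)=f_j-\psi_j(C-u)$ for some $j\notin J$.
Each such $j$ accounts for at most one element $a$, so $|A\setminus\cl(C-u)|\le k$.
By~\eqref{eq:meet}, these sets cover $N(S)$ as $u$ ranges over $U$.
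Since $|U|=|S|$, the claim follows.
\end{proof}

Among the at least $s-m+1$ elements given by Claim~\ref{claim:small}, we choose $b_1,\dots,b_m$ greedily so that
\begin{equation}
\label{eq:triangular}
\sigma(b_q)\notin N(b_p)\qquad\text{whenever }p<q.
\end{equation}
Each chosen element rules out at most $km$ elements, itself included.
As $(m-1)km<s-m+1$, the choice is possible.

Let $I\subseteq[m]$, and replace $b_p$ with $\sigma(b_p)$ for $p\in I$, in decreasing order of $p$.
We check that every step produces a basis.
If $C$ is the current basis when $p$ is reached, then $C-b_p\subseteq\cl(B-b_p)$ by~\eqref{eq:triangular}.
Hence $\sigma(b_p)\notin\cl(C-b_p)$, as required.

Finally, apply Corollary~\ref{cor:cube} with $d_p=(\psi_j(\sigma(b_p))-\psi_j(b_p))_{j\in[k]}$ and $g=(f_j-\psi_j(B))_{j\in[k]}$.
It gives a non-empty set $I$ for which the resulting basis is admissible.
This contradicts the uniqueness of $B$.
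\end{proof}

\section{Counting the labels of bases}

\begin{proof}[Proof of Theorem~\ref{thm:count}(i)]
Let $B$ be the only basis with label $\psi(B)$.
For each $g$, extend $B\cap E_g$ to a maximal independent subset of $E_g$, and let $A$ be the set of all added elements, in any order.
Then $|A|=\sum_g\rk(E_g)-r$, and each set $A\cap E_g$ is independent.
By Lemma~\ref{lem:many}, at least $|A|$ labels other than $\psi(B)$ occur.
\end{proof}

For part~(ii) we work in the group algebra.
Two ingredients have earlier counterparts.
Perturbing a generic configuration is the method of Lov\'asz's theorem on generic hyperplane sections~\cite{Lovasz}.
Stabilisers of subspaces are central to the linear analogue of Kneser's theorem due to Hou, Leung and Xiang~\cite{HLX}.
We also need the following routine reduction, which is proved in Appendix~\ref{app}.

\begin{lemma}
\label{lem:finite}
It suffices to prove Theorem~\ref{thm:count}(ii) for finite groups $\Gamma$.
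\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}(ii)]
We may assume that $\Gamma$ is finite and that $r\ge1$.
Let $R=\CC[\Gamma]$, with basis $\{z^g:g\in\Gamma\}$, and call the elements of $\CC z^0$ \emph{scalars}.
Let $v_e\in\CC^r$, for $e\in E$, represent $M$.
Define the complex vector spaces
\[
L=\operatorname{span}\{z^{\psi(e)}v_e:e\in E\}\subseteq R^r
\qquad\text{and}\qquad
V=\operatorname{span}\{z^\gamma:\gamma\in W\}\subseteq R.
\]
Then $\dim L=\sum_g\rk(E_g)$ and $\dim V=|W|$.
We have
\[
\det\bigl(z^{\psi(e_1)}v_{e_1},\dots,z^{\psi(e_r)}v_{e_r}\bigr)=\det(v_{e_1},\dots,v_{e_r})\,z^{\psi(e_1)+\dots+\psi(e_r)}.
\]
By multilinearity, the determinants of $r$-tuples from $L$ lie in $V$ and span it.

For $x=(x_1,\dots,x_{r-1})\in L^{r-1}$, define a linear map $T_x:L\to V$ by
\[
T_x(y)=\det(x_1,\dots,x_{r-1},y).
\]
Let $I_x$ be its image, and let $s=\max_x\dim I_x$.
Fix an element $e_0$ of some basis of $M$, and put $y_0=z^{\psi(e_0)}v_{e_0}$.
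Let $\Omega$ be the set of $x$ for which $\dim I_x=s$ and $T_x(y_0)$ is a unit of $R$.
Each of these two conditions defines a non-empty Zariski-open subset of $L^{r-1}$.
Hence $\Omega$ is open, dense and irreducible.

\begin{claim}
\label{claim:generic}
There is some $x\in\Omega$ such that every $t\in R$ with $tI_x\subseteq I_x$ is a scalar.
\end{claim}

\begin{proof}
As an algebra, $R$ is isomorphic to $\CC^{|\Gamma|}$.
It therefore has finitely many idempotents, and for every non-scalar $t$ some polynomial in $t$ is a non-scalar idempotent.
If the claim fails, then $\Omega$ is covered by the finitely many sets
\[
\Omega_\pi=\{x\in\Omega:\pi I_x\subseteq I_x\},
\]
where $\pi$ is a non-scalar idempotent.
Each $\Omega_\pi$ is closed in $\Omega$, being defined by the rank condition $\dim(I_x+\pi I_x)\le s$.
By irreducibility, $\Omega=\Omega_\pi$ for some $\pi$.

It follows that $\pi T_x(y)\in V$ for all $y\in L$ and $x\in\Omega$, and by density for all $x\in L^{r-1}$.
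Thus $\pi V\subseteq V$.
Some $z^h$ with $h\ne0$ has a non-zero coefficient in $\pi$.
Considering $\pi z^\gamma$ for $\gamma\in W$, we find that $h+W\subseteq W$.
This is impossible, as $W$ is finite and has trivial stabiliser.
\end{proof}

Fix $x$ as in Claim~\ref{claim:generic}, and let $y\in\ker T_x$.
Since $T_x(y_0)$ is a unit, $x_1,\dots,x_{r-1},y_0$ is a basis of the $R$-module $R^r$.
The coefficient of $y_0$ in $y$ is zero by Cramer's rule, so
\[
y=t_1x_1+\dots+t_{r-1}x_{r-1}\qquad\text{with }t_i\in R.
\]

\begin{claim}
\label{claim:stab}
We have $t_iI_x\subseteq I_x$ for every $i$.
\end{claim}

\begin{proof}
Suppose that $t_iT_x(w)\notin I_x$ for some $w\in L$.
For $\varepsilon\in\CC$, let $x(\varepsilon)$ be obtained from $x$ by replacing $x_i$ with $x_i+\varepsilon w$.
As the determinant is alternating and $R$-multilinear,
\[
T_{x(\varepsilon)}(y)=-\varepsilon\,t_iT_x(w).
\]
Choose $w_1,\dots,w_s\in L$ whose images under $T_x$ form a basis of $I_x$.
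For all sufficiently small $\varepsilon\ne0$, the vectors
\[
T_{x(\varepsilon)}(w_1),\ \dots,\ T_{x(\varepsilon)}(w_s),\ t_iT_x(w)
\]
are linearly independent.
They all lie in $I_{x(\varepsilon)}$, which contradicts the maximality of $s$.
\end{proof}

By the two claims, every $t_i$ is a scalar.
So $\ker T_x$ lies in the complex span of $x_1,\dots,x_{r-1}$, and
\[
|W|\ge\dim I_x\ge\dim L-(r-1).
\]
This is~\eqref{eq:count}.
\end{proof}

To deduce Conjecture~\ref{conj:SS} for these matroids, let $H$ be the stabiliser of $W$ and reduce the labels modulo $H$.
The new set of labels of bases has size $|W|/|H|$ and trivial stabiliser, so part~(ii) gives the conjectured inequality.

\section{Concluding remarks and further work}

Conjecture~\ref{conj:SS} remains open for matroids which are not representable in characteristic zero.
Lemma~\ref{lem:interp} applies to every matroid, and it places each element of $W$ in a translate of a sumset of the expected total size, inside $W$.
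The difficulty is that each of these sumsets might have a non-trivial stabiliser even when $W$ does not.
For representable matroids, the irreducibility argument in Claim~\ref{claim:generic} removes the corresponding obstacle.
We do not know a combinatorial substitute for it.

A similar gap appears in Theorem~\ref{thm:multi}, where our bound for general matroids is $2^{O(k^2)}$ and the lower bound is $2^k-1$.
Nearly all of the loss comes from the sunflower lemma.

\begin{question}
Does the bound $|A\setminus B|\le2^k-1$ in Theorem~\ref{thm:multi} hold for every matroid?
If not, does a bound of the form $2^{O(k)}$ hold?
\end{question}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:finite}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
We may replace $\Gamma$ with the subgroup generated by $\psi(E)$, so that $\Gamma$ is finitely generated.
Reducing its free part modulo a large integer gives a homomorphism $\theta$ onto a finite group which is injective on the finite set $\psi(E)\cup(W+W-W)$.
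This set contains $W$.
Hence neither side of~\eqref{eq:count} changes when $\psi$ is replaced with $\theta\circ\psi$.

It remains to check that $\theta(W)$ has trivial stabiliser.
Any element of this stabiliser has the form $\theta(\beta-\gamma)$ with $\beta,\gamma\in W$.
For every $\alpha\in W$ we then have $\theta(\alpha+\beta-\gamma)\in\theta(W)$, and injectivity gives $\alpha+\beta-\gamma\in W$.
Thus $\beta-\gamma$ stabilises $W$, and so $\beta=\gamma$.
\end{proof}

\end{document}
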